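\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf\Large New upper bound for Euclidean minima of cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a cyclotomic field $K$ of degree $n$ and absolute discriminant $D_K$ has Euclidean minimum at most $(\beta+o(1))^{-n}\sqrt{D_K}$, where
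\[
\beta\coloneqq\sqrt{2\pi\e^{1+\gamma}}=5.515\ldots,
\]
as the conductor runs through a set of density $1$ that contains all prime powers. For the maximal real subfields the constant is $\sqrt2\,\beta=7.799\ldots$. Lenstra's bound of 1975 for prime conductors has the constant $\sqrt{12}=3.464\ldots$, and the usual reduction to a sphere covering cannot give more than $\sqrt{2\pi\e}=4.132\ldots$. We also determine the Hermite-like thickness of the rings of integers of these fields: it is $(1+o(1))\,n/(2\pi\e)$.
\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n$, with ring of integers $\OO_K$, absolute discriminant $D_K$ and root discriminant $\delta_K\coloneqq D_K^{1/n}$. We wish to approximate every point of $K_\R\coloneqq K\otimes_\Q\R$ by an element of $\OO_K$. Each of the $n$ embeddings $\sigma\colon K\to\mathbb{C}$ extends $\R$-linearly to $K_\R$, and for $y\in K_\R$ we put
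\[
\Nm(y)\coloneqq\prod_\sigma|\sigma y|
\quad\text{and}\quad
\|y\|^2\coloneqq\sum_\sigma|\sigma y|^2 .
\]
The \emph{Euclidean minimum}\footnote{The supremum is often taken over $y\in K$ only. Our upper bounds apply to that version as well.} of $K$ is
\[
M(K)\coloneqq\sup_{y\in K_\R}\ \inf_{v\in\OO_K}\Nm(y-v).
\]
For $a\in K_\R^\times$, the set $a\OO_K$ is a lattice of covolume $\Nm(a)\sqrt{D_K}$ in the Euclidean space $K_\R$. Writing $\mu$ for the covering radius, we define the \emph{(Hermite-like) thickness} of $\OO_K$ as
\[
\tau(K)\coloneqq\inf_{a\in K_\R^\times}\frac{\mu(a\OO_K)^2}{\Nm(a)^{2/n}\,\delta_K}.
\]
The inequality of arithmetic and geometric means links the two quantities (see~\cite[Corollary~5.2]{BF06}):
\begin{equation}\label{eq:AMGM}
M(K)\le\big(\tau(K)/n\big)^{n/2}\sqrt{D_K}.
\end{equation}

Bounding $M(K)$ in terms of $n$ and $D_K$ is a classical problem in the geometry of numbers; see the survey~\cite{Lem95}, and~\cite{BF06,BBJ,DSS} for general fields. The benchmark is the bound $2^{-n}\sqrt{D_K}$ that Minkowski's conjecture predicts for totally real fields.

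For cyclotomic fields, the estimates in the literature go through~\eqref{eq:AMGM}. Let $\zeta_m$ be a primitive $m$-th root of unity. Lenstra~\cite{Len75} showed that $\mu(\Z[\zeta_p])^2=(p^2-1)/12$ for prime $p$, which gives $\tau(K)\le(1+o(1))n/12$ and $M(K)\le(\sqrt{12}+o(1))^{-n}\sqrt{D_K}$ for $K=\Q(\zeta_p)$. Bayer-Fluckiger~\cite{BF06} and Bayer-Fluckiger--Nebe~\cite{BN05} obtained the bound $2^{-n}\sqrt{D_K}$ for cyclotomic fields of prime power conductor and for their maximal real subfields. Bayer-Fluckiger--Maciak~\cite{BM13,BM15} extended the method to other abelian fields. We are not aware of a published bound for cyclotomic fields with a constant larger than $\sqrt{12}$.

Our main result is the following, where $\gamma$ is Euler's constant and $\Q(\zeta_m)^+\coloneqq\Q(\zeta_m+\zeta_m^{-1})$.

\begin{theorem}\label{THM:minimum}
There is a set $\mathcal{M}\subseteq\mathbb{N}$ of natural density $1$, containing all prime powers, such that
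\[
M(K)\le
\begin{cases}
\big(2\pi\e^{1+\gamma}+o(1)\big)^{-n/2}\sqrt{D_K} & \text{for } K=\Q(\zeta_m),\\[3pt]
\big(4\pi\e^{1+\gamma}+o(1)\big)^{-n/2}\sqrt{D_K} & \text{for } K=\Q(\zeta_m)^+,
\end{cases}
\]
as $m\to\infty$ in $\mathcal{M}$. Here $n=[K:\Q]$.
\end{theorem}

These bounds cannot be obtained from~\eqref{eq:AMGM}. Indeed, a ball of radius $r$ in $\R^n$ has volume at most $(2\pi\e r^2/n)^{n/2}$, so every number field satisfies
\begin{equation}\label{eq:volume}
\tau(K)\ge\frac{n}{2\pi\e}.
\end{equation}
General lattices attain this volume bound asymptotically, by the work of Rogers~\cite{Rog59}. The lattices $a\OO_K$ form a family with at most $n$ parameters, but we show that they attain it too.

\begin{theorem}\label{THM:thickness}
The set $\mathcal{M}$ in Theorem~\ref{THM:minimum} can be chosen so that, for both $K=\Q(\zeta_m)$ and $K=\Q(\zeta_m)^+$,
\[
\tau(K)=(1+o(1))\,\frac{n}{2\pi\e}\qquad\text{as $m\to\infty$ in $\mathcal{M}$.}
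\]
\end{theorem}

For packings, Gargava--Viazovska~\cite{GV} proved that ideal lattices of cyclotomic fields attain the Minkowski--Hlawka bound. They average over all ideal classes, whereas $M(K)$ and $\tau(K)$ concern the principal class only, so we take a different route.

We deduce both theorems from a statement that reduces them to an average-case problem over a fixed subfield. For a lattice $\Lambda$ in a Euclidean space, let $Q(\Lambda)$ be the mean of $\dist(t,\Lambda)^2$ for $t$ uniformly distributed modulo $\Lambda$.

\begin{definition}[Toeplitz lattice]\label{DEF:toeplitz}
Let $F$ be a number field of degree $d$, and write $E\coloneqq F_\R$ and $R\coloneqq\OO_F$. For $\ell\ge1$, identify $E_\ell\coloneqq E[x]/(x^\ell)$ with the Euclidean space $E^\ell$ by taking coefficients, and let $R_\ell\coloneqq R[x]/(x^\ell)$. A \emph{Toeplitz lattice of length $\ell$ over $F$} is a lattice $fR_\ell$, where $f\in E_\ell$ has constant term $1$. We put
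\[
G(F)\coloneqq\inf\left\{\frac{Q(\Lambda)}{\ell\, d\,\delta_F}\colon \ell\ge1,\ \text{$\Lambda$ is a Toeplitz lattice of length $\ell$ over $F$}\right\}.
\]
\end{definition}

\begin{theorem}\label{THM:general}
Fix $m_0\ge1$, and let $F\coloneqq\Q(\zeta_{m_0})$ and $d\coloneqq\varphi(m_0)$. For $m=m_0N$, let either $K=\Q(\zeta_m)$ and $\kappa=\e^{-\gamma}$, or $K=\Q(\zeta_m)^+$ and $\kappa=\e^{-\gamma}/2$. Put
\[
n\coloneqq[K:\Q]\quad\text{and}\quad\rho\coloneqq\frac{Nd}{\varphi(m)}\cdot\frac{N\delta_F}{\delta_K}.
\]
Then, as $N\to\infty$,
\[
\tau(K)\le(1+o(1))\,\rho\,G(F)\,n
\quad\text{and}\quad
M(K)\le\big((1+o(1))\,\kappa\,\rho\,G(F)\big)^{n/2}\sqrt{D_K}.
\]
\end{theorem}

The lattice $\Z$ shows that $G(\Q)\le1/12$. With $m_0=1$ and $N$ prime, the first inequality therefore contains the asymptotic form of Lenstra's bound. Longer Toeplitz lattices do better.

\begin{lemma}\label{LEMMA:toeplitz}
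Every number field $F$ satisfies $G(F)=1/(2\pi\e)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{THM:minimum} and~\ref{THM:thickness}]
Let $L\coloneqq\Q(\zeta_m)$ with $m\ge3$. Then $\delta_L=m\prod_{p\mid m}p^{-1/(p-1)}$ by~\cite[Proposition~2.7]{Was97}. The different of $L/L^+$ is generated by $\zeta_m-\zeta_m^{-1}$, whose norm is at most $m^2$. Hence $\delta_{L^+}=(1+o(1))\delta_L$.

Fix $p_0\ge2$, and let $m_0$ be the product of the primes $p\le p_0$ that divide $m$. Only finitely many values of $m_0$ occur, and for both choices of $K$ we have
\[
\rho=(1+o(1))\prod_{p\mid m,\ p>p_0}\frac{p}{p-1}\,p^{1/(p-1)}\le(1+o(1))\,\e^{S(m)},
\quad\text{where}\quad
S(m)\coloneqq\sum_{p\mid m,\ p>p_0}\frac{1+\ln p}{p-1}.
\]
For $0<\eps\le1$, call $m$ \emph{$\eps$-good} if both fields satisfy
\[
\tau(K)\le(1+\eps)\frac{n}{2\pi\e}
\quad\text{and}\quad
M(K)\le\Big((1+\eps)\frac{\kappa}{2\pi\e}\Big)^{n/2}\sqrt{D_K}.
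\]
By Theorem~\ref{THM:general} and Lemma~\ref{LEMMA:toeplitz}, every sufficiently large $m$ with $S(m)\le\eps/2$ is $\eps$-good. If $p_0$ is large, this applies to all large prime powers. By Markov's inequality, the integers that are not $\eps$-good have upper density at most
\[
\frac2\eps\sum_{p>p_0}\frac{1+\ln p}{p(p-1)}.
\]
Since $p_0$ is arbitrary, they have density $0$. So if $\eps(m)\to0$ slowly enough, the $\eps(m)$-good integers $m$ have density $1$. Let $\mathcal{M}$ consist of these integers and the prime powers. The lower bound in Theorem~\ref{THM:thickness} is~\eqref{eq:volume}.
\end{proof}

Several ingredients have a long history. Toeplitz lattices are finite versions of the convolutional lattice codes of Shalvi--Sommer--Feder~\cite{SSF11}. Lemma~\ref{LEMMA:toeplitz} is an analogue for them of Poltyrev's theorem on lattice quantisers (see~\cite{ZF96}) and of Jelinek's theorem on tree codes~\cite{Jel69}. Making a rounding error uniform by a random translation is known as dithering (see~\cite{Ziv85}). The use of random translations to turn an almost covering into a covering at a small cost in volume goes back to Rogers~\cite{Rog59}. In our setting the translation is locally periodic, so that a multiplier $a$ with $\Nm(a)^{1/n}$ close to $1$ almost annihilates it.

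Section~\ref{SEC:general} derives Theorem~\ref{THM:general} from a rounding lemma, which is proved in Section~\ref{SEC:rounding}. Lemma~\ref{LEMMA:toeplitz} is proved in Section~\ref{SEC:toeplitz}, and Section~\ref{SEC:remarks} lists what remains open.

\section{Proof of Theorem~\ref{THM:general}}\label{SEC:general}

The factor $\kappa$ comes from the following form of the central limit theorem. Let $g_1,g_2$ be independent standard real Gaussians, and put $W_{\mathbb C}\coloneqq(g_1^2+g_2^2)/2$ and $W_\R\coloneqq g_1^2$. Recall that
\begin{equation}\label{eq:logmeans}
\Ex\ln W_{\mathbb C}=-\gamma\quad\text{and}\quad\Ex\ln W_\R=-\gamma-\ln2 .
\end{equation}

\begin{lemma}\label{LEMMA:CLT}
Let $C,\eta>0$ and $I\le N$. Let $X=X_0+X_1+\dots+X_I$, where $X_0\in\mathbb{C}$ is constant, $X_1,\dots,X_I$ are independent complex random variables with mean $0$, and $|X_i|\le C$ for all $i\ge0$. Then
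\[
\Ex\ln\Big(\eta+\frac{|X|^2}{N}\Big)\le\Ex\ln\Big(\eta+\frac{\Ex|X|^2}{N}\,W\Big)+O_{C,\eta}(N^{-1/2})
\]
with $W=W_{\mathbb C}$. If all $X_i$ are real, this also holds with $W=W_\R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:CLT}]
We use Lindeberg's replacement argument. The function $w\mapsto\ln(\eta+|w|^2)$ on $\R^2$ has bounded derivatives of orders $1$, $2$ and $3$. Deleting $X_0$ thus changes the left-hand side by $O(N^{-1/2})$. By Taylor's theorem, replacing one $X_i$ by an independent centred Gaussian with the same covariance matrix changes it by $O(N^{-3/2})$. After all replacements it equals
\[
\Ex\ln(\eta+\alpha_1g_1^2+\alpha_2g_2^2)
\]
for some $\alpha_1\ge\alpha_2\ge0$ with $\alpha_1+\alpha_2\le\Ex|X|^2/N$. This expression is increasing, concave and symmetric in $(\alpha_1,\alpha_2)$, so it is at most its value at $\alpha_1=\alpha_2=\Ex|X|^2/(2N)$. In the real case $\alpha_2=0$, and we use monotonicity only.
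\end{proof}

Most of the work is in the next lemma. Note that the multiplier $a$ does not depend on $y$.

\begin{lemma}\label{LEMMA:rounding}
Keep the notation of Theorem~\ref{THM:general}. Let $\Lambda$ be a Toeplitz lattice of length $\ell$ over $F$, let $q\coloneqq Q(\Lambda)/\ell$, and let $0<\eps<1$. There is a constant $C$ such that, for every sufficiently large $N$, some $a\in K_\R^\times$ with $\Nm(a)^{1/n}\ge1-\eps$ has the following property. For every $y\in K_\R$ there is a random $v\in\OO_K$ such that $Y\coloneqq a(y-v)$ satisfies:
\begin{itemize}
\item[\textup{(i)}] $\displaystyle\frac1n\,\Ex\|Y\|^2\le(1+\eps)\frac{N^2q}{\varphi(m)}$;
\item[\textup{(ii)}] $Y=Y_0+Y_1+\dots+Y_I$ with $I\le N$, where $Y_0\in K_\R$ is constant, $Y_1,\dots,Y_I\in K_\R$ are independent with mean $0$, and $|\sigma Y_i|\le C$ for all $\sigma$ and all $i\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:general}]
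Fix $0<\eps<1$. Since $G(F)>0$ by Lemma~\ref{LEMMA:toeplitz}, there is a Toeplitz lattice with $q\le(1+\eps)\,d\,\delta_F\,G(F)$. Apply Lemma~\ref{LEMMA:rounding} to it, and put $\nu\coloneqq(1+\eps)Nq/\varphi(m)$. Using $\varphi(m)\le Nd$, we have
\begin{equation}\label{eq:nu}
\nu\ge q/d\quad\text{and}\quad N\nu\le(1+\eps)^2\rho\,G(F)\,\delta_K .
\end{equation}

By (i), for every $y$ some outcome satisfies $\|a(y-v)\|^2\le nN\nu$. Thus $\mu(a\OO_K)^2\le nN\nu$, and
\[
\tau(K)\le\Big(\frac{1+\eps}{1-\eps}\Big)^2\rho\,G(F)\,n .
\]

We turn to $M(K)$. Let $W=W_{\mathbb C}$ if $K=\Q(\zeta_m)$, and $W=W_\R$ otherwise. By~\eqref{eq:logmeans} and monotone convergence, we can fix $\eta>0$, independent of $N$, such that $\Ex\ln(\eta d/q+W)\le\ln\kappa+\eps$.

Given $y$, property (ii) lets us apply Lemma~\ref{LEMMA:CLT} to each $\sigma Y$. The function $\alpha\mapsto\Ex\ln(\eta+\alpha W)$ is concave and increasing, so Jensen's inequality, (i) and~\eqref{eq:nu} give
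\[
\Ex\bigg[\frac1n\sum_\sigma\ln\Big(\eta+\frac{|\sigma Y|^2}{N}\Big)\bigg]
\le\Ex\ln(\eta+\nu W)+O_{C,\eta}(N^{-1/2})
\le\ln(\kappa\nu)+2\eps
\]
for all large $N$, uniformly in $y$. For some outcome the random variable on the left is at most its mean, and then $\Nm(Y)^{2/n}\le\e^{2\eps}\kappa N\nu$. For this outcome,
\[
\Nm(y-v)^{2/n}\le\e^{2\eps}\Big(\frac{1+\eps}{1-\eps}\Big)^2\kappa\,\rho\,G(F)\,\delta_K .
\]
As $\eps$ was arbitrary, both inequalities of the theorem follow.
\end{proof}

\section{Proof of Lemma~\ref{LEMMA:rounding}}\label{SEC:rounding}

Write $\zeta\coloneqq\zeta_m$, $L\coloneqq\Q(\zeta)$ and $\omega\coloneqq\zeta^N$, so that $F=\Q(\omega)$. As in Definition~\ref{DEF:toeplitz}, let $E=F_\R$ and $R=\OO_F$. Note that $\|cc'\|\le\|c\|\|c'\|$ for $c,c'\in E$. We work in the algebra
\[
A\coloneqq E[x]/(x^N-\omega),
\]
which maps onto $L_\R$ by $P\mapsto P(\zeta)$.

For $P=\sum_{j<N}P_jx^j\in A$, let $\|P\|_1$, $\|P\|_2$ and $\|P\|_\infty$ be the corresponding norms of the sequence $(\|P_j\|)_{j<N}$. Multiplication by $x$ preserves all three. Hence a power series $\sum c_jx^j$ over $E$ with $\sum\|c_j\|<\infty$ defines an element of $A$, and multiplication by it increases each norm by a factor of at most $\sum\|c_j\|$.

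There are $Nd$ homomorphisms of $\R$-algebras $\theta\colon A\to\mathbb{C}$. Each is given by an embedding $\sigma$ of $F$ and a root $\theta(x)$ of $X^N-\sigma\omega$. They include the $\varphi(m)$ maps $P\mapsto\sigma(P(\zeta))$, where $\sigma$ is an embedding of $L$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_{\sigma\colon L\to\mathbb{C}}|\sigma(P(\zeta))|^2\le\sum_\theta|\theta(P)|^2=N\|P\|_2^2 .
\end{equation}
Complex conjugation on $F$ extends to an involution of $A$ with $\bar x=x^{-1}$, and $\theta(\bar P)=\overline{\theta(P)}$ for all $\theta$. In particular,
\begin{equation}\label{eq:conj}
\|P'\bar P\|_2=\|P'P\|_2\quad\text{for all }P,P'\in A .
\end{equation}

To treat the two choices of $K$ together, define
\[
\begin{array}{lll}
TP\coloneqq P, & N'\coloneqq N, & \text{if }K=L,\\[2pt]
TP\coloneqq P+\bar P,\quad & N'\coloneqq\lfloor N/2\rfloor+1,\quad & \text{if }K=L^+ .
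\end{array}
\]
Every $y\in K_\R$ equals $(Tt)(\zeta)$ for some $t\in E[x]$ of degree less than $N'$. For $K=L^+$ this follows from $y=(y+\bar y)/2$ and $T(cx^j)=T(\bar c\,\omega^{-1}x^{N-j})$.

\begin{proof}[Proof of Lemma~\ref{LEMMA:rounding}]
Write $\Lambda=fR_\ell$. Throughout this proof, implied constants depend only on $F$, $\ell$ and $f$. Let $\mathcal V$ be the Voronoi cell of $\Lambda$, with its boundary assigned so that it is a fundamental domain. Let $\mathcal P$ be a half-open fundamental parallelepiped of $R$ centred at $0$.

Since $f$ has constant term $1$, there is a polynomial $g=\sum_{1\le j<\ell}g_jx^j$ over $E$ with $\exp g\equiv f\pmod{x^\ell}$. Put
\[
h\coloneqq\exp g=\sum_{j\ge0}h_jx^j .
\]
The non-constant coefficients of $h$ and of $h^{-1}=\exp(-g)$ are bounded in norm by those of the entire function $\exp(\sum\|g_j\|x^j)$. Therefore
\begin{equation}\label{eq:summable}
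\sum_{j\ge0}(j+1)\|h_j\|=O(1),
\end{equation}
and the same holds for $h^{-1}$.

Let $k$ and $J$ be large integers, to be fixed below independently of $N$ and $y$. Set
\[
b\coloneqq k\ell,\qquad B\coloneqq Jb,\qquad I\coloneqq\lfloor N'/B\rfloor .
\]
We first describe how to round a block of $b$ coefficients. We regard elements of $E_b$ as polynomials of degree less than $b$.

\begin{claim}\label{CLAIM:block}
For each $t\in E_b$ there is a unique $z(t)\in t+R_b$ such that $w(t)\coloneqq hz(t)\bmod x^b$ lies in $\mathcal V^k$. The coefficients of $z(t)$ have norm $O(1)$, and the norms of the coefficients of the power series $hz(t)-w(t)$ have sum $O(1)$. If $t$ is uniformly distributed modulo $R_b$, then $\Ex z(t)=0$ and $\Ex\|w(t)\|^2=bq$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:block}]
Multiplication by $h$ on $E_b\cong(E_\ell)^k$ is block triangular, and each diagonal block is multiplication by $f$. Hence $\mathcal V^k$ is a fundamental domain of $hR_b$, which gives existence and uniqueness.

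We have $z(t)=h^{-1}w(t)\bmod x^b$, and $\mathcal V$ is bounded, so the coefficients $c_0,\dots,c_{b-1}$ of $z(t)$ have norm $O(1)$. The series $hz(t)-w(t)$ is the sum of the terms $h_jc_ix^{i+j}$ with $i<b\le i+j$. There are at most $j$ such terms for each $j$, so~\eqref{eq:summable} bounds their total norm.

If $t$ is uniform modulo $R_b$, then $w(t)$ is uniform in $\mathcal V^k$. Thus $\Ex\|w(t)\|^2=kQ(\Lambda)=bq$. Also $\Ex w(t)=0$, as $\mathcal V=-\mathcal V$ up to a null set. Since $z(t)$ is a linear function of $w(t)$, it has mean $0$ too.
\end{proof}

Next we define the multiplier. Let $\lambda\coloneqq1-\eps$ and
\[
\chi\coloneqq\frac{1+\lambda}{2}\cdot\frac{1-x^b}{1-\lambda x^b}\in A .
\]
For $|\xi|=1$ we have $|1-\lambda\xi|^2=(1-\lambda)^2+\lambda|1-\xi|^2\ge\big(\frac{1+\lambda}{2}\big)^2|1-\xi|^2$ and $|1-\lambda\xi|\ge\eps$. So, for every $\theta$,
\begin{equation}\label{eq:chi}
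|\theta(\chi)|\le1\quad\text{and}\quad|\theta(\chi)|\le\eps^{-1}|\theta(1-x^b)| .
\end{equation}
Define $a\in L_\R$ by $\sigma a\coloneqq|\sigma((h\chi)(\zeta))|$ for all embeddings $\sigma$ of $L$. These numbers are real, so $a\in K_\R$. They are $O(1)$, and they are positive when $N>b$.

\begin{claim}\label{CLAIM:norm}
If $b$ is fixed and $N$ is sufficiently large, then $\Nm(a)^{1/n}\ge1-\eps$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:norm}]
Every embedding of $K$ has $\varphi(m)/n$ extensions to $L$. With norms and traces on the right-hand side taken from $L$, we get
\[
\ln\Nm(a)^{1/n}=\ln\frac{1+\lambda}{2}+\frac{1}{\varphi(m)}\bigg(\ln\Nm(1-\zeta^b)+\sum_{1\le j<\ell}\Tr(g_j\zeta^j)+\sum_{j\ge1}\frac{\lambda^j}{j}\Tr(\zeta^{bj})\bigg).
\]
Here $\Nm(1-\zeta^b)\ge1$, because $1-\zeta^b$ is a non-zero algebraic integer.

For fixed $c\in E$ and $j\ge1$, we have $\Tr(c\zeta^j)=o(\varphi(m))$. To see this, we may assume by linearity that $c$ is a power of $\omega$. Then $c\zeta^j$ is a root of unity whose order $r$ satisfies $N\mid jr$. Its trace has absolute value at most $\varphi(m)/\varphi(r)$, and $r\to\infty$.

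By dominated convergence, both sums above are $o(\varphi(m))$. So $\Nm(a)^{1/n}\ge(1-\eps/2)(1-o(1))$.
\end{proof}

Now fix $y\in K_\R$, and write $y=(Tt)(\zeta)$ with $\deg t<N'$. Split $t$ into $I$ groups of $J$ blocks and a remainder:
\[
t=\sum_{i=1}^{I}\sum_{j=0}^{J-1}x^{(i-1)B+jb}\,t_{ij}+t_* ,
\]
where $t_{ij}\in E_b$ and $t_*$ involves only the degrees in $[IB,N')$. Let $u_1,\dots,u_I$ be independent and uniform in $\mathcal P^b\subseteq E_b$. We translate all blocks of the $i$-th group by the same vector $u_i$ and then round them. That is, we put
\begin{align*}
s&\coloneqq\sum_{i,j}x^{(i-1)B+jb}\,u_i,\\
z&\coloneqq\sum_{i,j}x^{(i-1)B+jb}\,z(t_{ij}+u_i)+z_*,\\
w&\coloneqq\sum_{i,j}x^{(i-1)B+jb}\,w(t_{ij}+u_i),
\end{align*}
where $z_*$ is obtained by reducing the coefficients of $t_*$ modulo $R$ into $\mathcal P$. The polynomial $t+s-z$ has coefficients in $R$. Hence
\[
v\coloneqq\big(T(t+s-z)\big)(\zeta)\in\OO_K
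\quad\text{and}\quad
Y=a\cdot(Tz-Ts)(\zeta).
\]

Property (ii) holds with $C=O(B)$ for
\[
Y_0\coloneqq a\cdot(Tz_*)(\zeta)
\quad\text{and}\quad
Y_i\coloneqq a\cdot\bigg(T\sum_{j=0}^{J-1}x^{(i-1)B+jb}\big(z(t_{ij}+u_i)-u_i\big)\bigg)(\zeta).
\]
Indeed, each of these involves at most $B$ coefficients of norm $O(1)$. For $i\ge1$, the term $Y_i$ depends only on $u_i$, and it has mean $0$ by Claim~\ref{CLAIM:block} and the symmetry of $\mathcal P$.

For (i), we estimate the contributions of $z$ and $s$ separately.

\begin{claim}\label{CLAIM:z}
We have $\big(\Ex\|h\,Tz\|_2^2\big)^{1/2}\le\sqrt{Nq}+O\big(\sqrt{N/b+B}\,\big)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:z}]
The blocks of $w$ have disjoint supports, so $\Ex\|w\|_2^2=IBq\le N'q$. Claim~\ref{CLAIM:block} shows that $\|z\|_\infty$, $\|w\|_\infty$ and hence $\|hz-w\|_\infty$ are $O(1)$. Each of the at most $N/b$ blocks contributes $O(1)$ to $\|hz-w\|_1$, and $hz_*$ contributes $O(B)$. Therefore $\|hz-w\|_2^2=O(N/b+B)$, and
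\[
\big(\Ex\|hz\|_2^2\big)^{1/2}\le\sqrt{N'q}+O\big(\sqrt{N/b+B}\,\big).
\]
This is the claim for $K=L$.

Let $K=L^+$. By~\eqref{eq:conj}, we have $\|h\,Tz\|_2^2=2\|hz\|_2^2+2\langle hz,h\bar z\rangle$. Since $2N'\le N+2$, it suffices to show that the inner product is $O(1)$. Writing $z=\sum_{0\le j\le N/2}c_jx^j$, we get
\[
\langle hz,h\bar z\rangle=\sum_{i,i'\ge0}\ \sum_{0\le j,j'\le N/2}\big\langle h_ic_jx^{i+j},\ h_{i'}\bar c_{j'}x^{i'-j'}\big\rangle .
\]
A term vanishes unless $j+j'\equiv i'-i\pmod N$. For given $i$ and $i'$, this leaves at most two values of $r=j+j'\in[0,N]$. Each of them arises from at most $\min\{r,N-r\}+1\le|i-i'|+1$ pairs $(j,j')$. So the sum is $O\big(\sum_{i,i'}(i+1)(i'+1)\|h_i\|\|h_{i'}\|\big)$, which is $O(1)$ by~\eqref{eq:summable}.
\end{proof}

The coefficients of $s$ have period $b$ within each group, so multiplication by $1-x^b$ telescopes:
\[
(1-x^b)\,s=(1-x^B)\sum_{i=1}^{I}x^{(i-1)B}u_i .
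\]
Thus $\|(1-x^b)s\|_2=O(\sqrt{Ib})=O(\sqrt{N/J})$. By~\eqref{eq:parseval}, \eqref{eq:conj} and~\eqref{eq:chi},
\[
\|h\chi\,Ts\|_2=O\big(\eps^{-1}\sqrt{N/J}\,\big)
\quad\text{and}\quad
\|h\chi\,Tz\|_2\le\|h\,Tz\|_2 .
\]
The definition of $a$ and~\eqref{eq:parseval} also give
\[
\frac1n\|Y\|^2=\frac{1}{\varphi(m)}\sum_{\sigma\colon L\to\mathbb{C}}|\sigma Y|^2\le\frac{N}{\varphi(m)}\,\|h\chi\,(Tz-Ts)\|_2^2 .
\]
Together with Claim~\ref{CLAIM:z}, these estimates yield
\[
\Big(\frac1n\Ex\|Y\|^2\Big)^{1/2}\le\frac{N}{\sqrt{\varphi(m)}}\bigg(\sqrt q+O\Big(\frac1{\sqrt b}+\frac1{\eps\sqrt J}+\sqrt{\frac BN}\,\Big)\bigg).
\]
We fix $k$ and $J$ large in terms of $F$, $\Lambda$ and $\eps$. Then (i) holds for all sufficiently large $N$ and all $y$. With Claim~\ref{CLAIM:norm}, this proves the lemma.
\end{proof}

\section{Proof of Lemma~\ref{LEMMA:toeplitz}}\label{SEC:toeplitz}

In this section $F$ is an arbitrary number field of degree $d$. Let $\Delta\coloneqq\sqrt{D_F}=\delta_F^{d/2}$ be the covolume of $R$ in $E$, and let $\mathcal P$ again be a half-open fundamental parallelepiped of $R$. Multiplication by $f$ on $E_\ell$ is block triangular with identity blocks on the diagonal. So every Toeplitz lattice $\Lambda$ of length $\ell$ has covolume $\Delta^\ell$, and rounding one coefficient at a time gives
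\begin{equation}\label{eq:babai}
\mu(\Lambda)^2\le\ell\,\mu(R)^2 .
\end{equation}
We will use the following substitute for Siegel's mean value theorem.

\begin{lemma}\label{LEMMA:mean}
Let $f=1+f_1x+\dots+f_{\ell-1}x^{\ell-1}$, where the $f_j$ are independent and uniform in $\mathcal P$. For $0\le i<\ell$ and $c\in R\setminus\{0\}$, let $\Lambda_{i,c}$ be the set of $v\in fR_\ell$ with $v_0=\dots=v_{i-1}=0$ and $v_i=c$. Then, for every probability density $\psi$ on $E$ and every $w\in E^\ell$,
\[
\Ex\sum_{v\in\Lambda_{i,c}}\ \prod_{i<j<\ell}\psi(w_j+v_j)=\Delta^{-(\ell-1-i)} .
\]
Moreover, the sets $\Lambda_{i,c}$ partition $fR_\ell\setminus\{0\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:mean}]
Multiplication by $f$ preserves the lowest non-zero term. This gives the last statement, and shows that $\Lambda_{i,c}$ consists of the vectors $v=f\cdot(cx^i+r_{i+1}x^{i+1}+\dots+r_{\ell-1}x^{\ell-1})$ with all $r_j\in R$. For $j\ge1$ we have
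\[
v_{i+j}=r_{i+j}+cf_j+\sum_{0<j'<j}f_{j'}\,r_{i+j-j'} .
\]
In particular, $f_j$ and $r_{i+j}$ do not occur in earlier coefficients of $v$. Multiplication by $c$ is a surjective endomorphism of the torus $E/R$, so $cf_j$ is uniform modulo $R$. Hence, for every $w'\in E$,
\[
\Ex\sum_{r\in R}\psi(w'+r+cf_j)=\Delta^{-1}.
\]
Apply this identity for $j=\ell-1-i,\dots,1$, in this order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMMA:toeplitz}]
The uniform distribution on the Voronoi cell of $\Lambda$ has entropy $\ell\ln\Delta$ and second moment $Q(\Lambda)$. Gaussians maximise entropy for a given second moment, so
\[
\ell\ln\Delta\le\frac{\ell d}{2}\ln\frac{2\pi\e\,Q(\Lambda)}{\ell d}.
\]
This gives $G(F)\ge1/(2\pi\e)$.

For the upper bound we use a second moment argument with a barrier, as is customary for branching random walks. Fix $0<\eps<1/5$. Let $\psi$ be the centred isotropic Gaussian density on $E$ with variance $\alpha\coloneqq\e^{4\eps}\delta_F/(2\pi\e)$ in each direction, and let $X_1,X_2,\dots$ be independent with density $\psi$. Then $\Ex\ln(\Delta\psi(X_1))=-2\eps d$. By the strong law of large numbers, there is $H\ge1$ such that, with probability at least $1-\eps$,
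\begin{equation}\label{eq:barrier}
\prod_{j=1}^{i}\Delta\psi(X_j)\le H\e^{-\eps i}\quad\text{for all }i\ge0 .
\end{equation}

Let $C_0\coloneqq\sup_{w'\in E}\Delta\sum_{c\in R}\psi(w'+c)$, which is finite, and fix a positive integer $U$ with
\begin{equation}\label{eq:U}
\frac{(C_0+1)H}{U^d(1-\e^{-\eps})}\le\eps .
\end{equation}
Let $\psi_0$ be the uniform density on $U\mathcal P$, and put $\psi_j\coloneqq\psi$ for $j\ge1$. Then $\Delta\psi_0\le U^{-d}$, and $\Delta\sum_{c\in R}\psi_0(w'+c)=1$ for all $w'\in E$.

Let $\mathcal S$ be the set of $w\in E^\ell$ such that
\[
\|w\|^2\le(1+\eps)\,\ell d\alpha
\quad\text{and}\quad
\prod_{j=1}^{i}\Delta\psi(w_j)\le H\e^{-\eps i}\ \text{ for }0\le i<\ell,
\]
and put $\Psi(w)\coloneqq\mathbf 1_{\mathcal S}(w)\prod_{0\le j<\ell}\psi_j(w_j)$. Since $U$ does not depend on $\ell$, the law of large numbers and~\eqref{eq:barrier} allow us to fix $\ell$ so large that $1-2\eps\le\int\Psi\le1$.

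Choose $f$ as in Lemma~\ref{LEMMA:mean}, let $\Lambda=fR_\ell$, and then choose $t$ uniformly modulo $\Lambda$. The random variable $Z\coloneqq\Delta^\ell\sum_{v\in\Lambda}\Psi(t+v)$ satisfies
\[
\Ex Z=\int\Psi
\quad\text{and}\quad
\Ex Z^2=\int\Psi(w)\,\Big(\Delta^\ell\,\Ex\sum_{v\in\Lambda}\Psi(w+v)\Big)\,dw .
\]
Fix $w\in\mathcal S$ and put $\Pi_i\coloneqq\prod_{0\le j<i}\Delta\psi_j(w_j)$. Then $\Pi_0=1$, and $\Pi_i\le U^{-d}H\e^{-\eps(i-1)}$ for $1\le i\le\ell$. We drop the indicator from $\Psi(w+v)$, separate the term $v=0$, and apply Lemma~\ref{LEMMA:mean}. This gives
\begin{align*}
\Delta^\ell\,\Ex\sum_{v\in\Lambda}\Psi(w+v)
&\le\Pi_\ell+\sum_{i=0}^{\ell-1}\Pi_i\cdot\Delta\sum_{c\in R\setminus\{0\}}\psi_i(w_i+c)\\
&\le1+(C_0+1)\sum_{i=1}^{\ell}\Pi_i\ \le\ 1+\eps ,
\end{align*}
where the last step uses~\eqref{eq:U}. Hence $\Ex Z^2\le1+\eps$, and the Cauchy--Schwarz inequality yields
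\[
\mathbb{P}(Z>0)\ge\frac{(1-2\eps)^2}{1+\eps}\ge1-5\eps .
\]

If $Z>0$, then $t+\Lambda$ meets $\mathcal S$, so $\dist(t,\Lambda)^2\le(1+\eps)\ell d\alpha$. Otherwise we use~\eqref{eq:babai}. It follows that some $f$ satisfies
\[
\frac{Q(fR_\ell)}{\ell\,d\,\delta_F}\le\frac{(1+\eps)\e^{4\eps}}{2\pi\e}+\frac{5\eps\,\mu(R)^2}{d\,\delta_F}.
\]
Letting $\eps\to0$ gives $G(F)\le1/(2\pi\e)$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

The base field need not be abelian. Let $F$ be any fixed number field, and let $K=L=F(\zeta_p)$ for a prime $p\nmid D_F$. Then $n=(p-1)d$ and $\delta_K=\delta_F\,p^{(p-2)/(p-1)}$. Also $\Tr(c\zeta_p^j)=-\Tr_{F/\Q}(c)$ for $c\in F$ and $p\nmid j$, which replaces the trace estimate in Claim~\ref{CLAIM:norm}. The rest of the argument applies with $N=p$, $\omega=1$ and $n$ in place of $\varphi(m)$. So Theorem~\ref{THM:thickness} and the first bound of Theorem~\ref{THM:minimum} hold for $F(\zeta_p)$ as $p\to\infty$, with the same limiting constants for every $F$.

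Theorems~\ref{THM:minimum} and~\ref{THM:thickness} do not cover all conductors. The loss $\rho$ comes from the homomorphisms of $A$ that are not embeddings of $L$. It tends to infinity if, for example, $m_0$ is fixed and $m$ is the product of the first $k$ primes with $k\to\infty$.

\begin{problem}
Do Theorems~\ref{THM:minimum} and~\ref{THM:thickness} hold with $\mathcal{M}=\mathbb{N}$?
\end{problem}

Theorem~\ref{THM:thickness} is asymptotically exact, but we have no matching lower bound for Theorem~\ref{THM:minimum}. By Lemma~\ref{LEMMA:toeplitz}, no choice of Toeplitz lattice improves its constants. The region $\Nm(y)\le1$ has infinite volume in these fields, so there is no obstruction like~\eqref{eq:volume}.

\begin{problem}
Does $\big(M(K)/\sqrt{D_K}\big)^{1/n}$ tend to $0$ for $K=\Q(\zeta_p)$, or for $K=\Q(\zeta_p)^+$, as $p\to\infty$?
\end{problem}

\end{document}
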